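\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HS}{\textup{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}

\begin{document}

\title[A short proof of GWP for the energy-critical SNLS on $\T^3$]
{A short proof of global well-posedness for the energy-critical
stochastic nonlinear Schr\"odinger equation on the three-dimensional torus}
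\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Okamoto, and Tao that the
defocusing quintic nonlinear Schr\"odinger equation on $\T^3$ with additive
noise is globally well-posed in $H^1$. The proof rests on a scale-invariant
$L^4_tL^\infty_x$ estimate for the periodic Schr\"odinger group, which we
derive from the classical bound on quadratic Weyl sums. This estimate places
the solution and the stochastic convolution in a single space, in which the
nonlinearity is controlled by H\"older's inequality. The passage from the
deterministic theorem of Ionescu and Pausader to the stochastic one then
requires no multilinear estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stochastic nonlinear Schr\"odinger equation}

This paper concerns the defocusing stochastic nonlinear Schr\"odinger
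equation (SNLS)
\begin{equation}\label{SNLS}
\begin{cases}
i\partial_t u+\Delta u=|u|^4u+\phi\xi\\
u|_{t=0}=u_0,
\end{cases}
\qquad (t,x)\in\R_+\times\T^3 .
\end{equation}
Here $\T^3=(\R/2\pi\Z)^3$, $\xi$ is a space-time white noise, and $\phi$ is a
Hilbert--Schmidt operator from $L^2(\T^3)$ to $H^1(\T^3)$. Without the noise,
\eqref{SNLS} is the quintic NLS
\begin{equation}\label{NLS}
i\partial_t w+\Delta w=|w|^4w,
\end{equation}
which conserves the energy
\[
E(w)=\frac12\int|\nabla w|^2\,dx+\frac16\int|w|^6\,dx .
\]
On $\R^3$, the scaling
$w\mapsto\lambda^{1/2}w(\lambda^2t,\lambda x)$ preserves both the equation
and the energy, whence the name energy-critical.

Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT} proved global
well-posedness of \eqref{NLS} on $\R^3$. On $\T^3$, Herr, Tataru, and Tzvetkov
\cite{HTT} built the local and small data theory from a trilinear estimate in
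their atomic spaces $X^s$ and $Y^s$. Killip and Vi\c{s}an \cite{KV} later
replaced that estimate by a bilinear one. Large data on $\T^3$ were treated by
Ionescu and Pausader \cite{IP}.

For the subcritical theory of SNLS, see \cite{dBD} on $\R^d$ and \cite{CM} on
$\T^d$. Oh and Okamoto \cite{OO} solved the critical problem on $\R^d$ by
viewing it as a perturbation of the deterministic equation, in the manner of
\cite{BOP}. Li, Okamoto, and Tao \cite{LOT} carried out this strategy for
\eqref{SNLS}. Their obstacle is that the stochastic convolution does not
belong to $X^1$. They measure it in a second norm, prove trilinear estimates
mixing the two norms, and estimate the quintic interactions case by case. The
result is then combined with the multilinear and stability estimates of
\cite{IP}. The recent work \cite{LX} on L\'evy noise relies on the same mixed
estimates.

\subsection{Main result}

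Put $S(t)=e^{it\Delta}$ and $\NN(u)=|u|^4u$, and write
\[
\I_aG(t)=-i\int_a^tS(t-t')G(t')\,dt',
\qquad
\Psi(t)=-i\int_0^tS(t-t')\phi\,\xi(dt').
\]
A solution of \eqref{SNLS} on $[0,T]$ is a function $u\in C([0,T];H^1)$ with
\begin{equation}\label{mild}
u=S(t)u_0+\Psi+\I_0\NN(u).
\end{equation}
The last integral makes sense in $H^{-1}$ by Sobolev's inequality. We give a
new proof of the main theorem of \cite{LOT}.

\begin{theorem}\label{Th}
Let $\phi\in\HS(L^2(\T^3);H^1(\T^3))$. Then \eqref{SNLS} is globally
well-posed in $H^1(\T^3)$. More precisely, for each $u_0\in H^1(\T^3)$ there
is an adapted process $u$ such that, almost surely, the following hold for
every $T>0$.
\begin{enumerate}
\item[(i)] $u$ is a solution on $[0,T]$, and $u-\Psi\in X^1([0,T])$.
\item[(ii)] $u$ is the only solution in
$C([0,T];H^1)\cap L^4([0,T];C(\T^3))$. This class contains
$\Psi+X^1([0,T])$.
\item[(iii)] Every $\widetilde u_0$ in an $H^1$-neighborhood of $u_0$ gives a
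solution $\widetilde u$ on $[0,T]$, with the same noise, and
\[
\|\widetilde u-u\|_{C([0,T];H^1)}+\|\widetilde u-u\|_{X^1([0,T])}
\le C\|\widetilde u_0-u_0\|_{H^1}.
\]
The neighborhood and $C$ depend on $T$, $u_0$, and the sample path.
\end{enumerate}
\end{theorem}

The new ingredient is the linear estimate
\begin{equation}\label{key}
\|S(t)f\|_{L^4_tL^\infty_x([0,2\pi]\times\T^3)}\les\|f\|_{H^1(\T^3)} .
\end{equation}
It has two consequences. First, the product rule gives
\[
\|\NN(u)\|_{L^1_tH^1_x}\les\|u\|_{L^4_tL^\infty_x}^4\|u\|_{L^\infty_tH^1_x},
\]
so the nonlinearity needs no frequency decomposition. Second, \eqref{key}
extends from free solutions to every continuous $v$ for which $S(-t)v(t)$ has
finite cubic variation in $H^1$. This covers both $X^1$ and $\Psi$, so there
are no mixed interactions to consider. A single contraction argument then
yields local existence, uniqueness, continuous dependence, and, together with
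\cite{IP}, a blowup criterion in $H^1$. It\^o's formula for the energy
excludes blowup.

Apart from textbook material, we quote three results, all deterministic: the
position of $X^1$ in the scale of variation spaces (Lemma~\ref{Lem:X}), the
Weyl sum bound (Lemma~\ref{Lem:Weyl}), and the global theorem of \cite{IP}
(Lemma~\ref{Lem:IP}). The last is also the starting point of \cite{LOT}, and
the case $\phi=0$ shows that a result of this kind must enter any proof. We
use nothing proved in \cite{LOT}, and we do not invoke the multilinear or
stability estimates of \cite{HTT,IP}.

We have not found \eqref{key} in the literature, but the ideas behind it are
known. Its analogue on $\R^3$ is in \cite[Lemma 3.1]{CKSTT}, from which we
borrow the summation over frequencies. The use of Weyl sums in a $TT^*$
argument goes back to Bourgain \cite{Bo}, and \cite[Proposition 2.3]{KV}
gives mixed-norm bounds, including $L^\infty_x$, for the major arc part of
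the kernel. The extension to functions of finite variation is the proof of
the embedding $V^p\subset U^q$, $p<q$, from \cite{KT,HHK}. It is noted in
\cite{LOT} that $\Psi$ has finite $p$-variation for $p>2$. The comparison with
deterministic solutions follows \cite{BOP,OO,LOT}, and the final step is
Khasminskii's test for non-explosion \cite{Kh}.

\begin{remark}
The class $\Psi+X^1(\R_+)$ of \cite{LOT} is understood locally in time, as in
(i). This is necessary even for $\phi=0$, since the solution $e^{-it}$ has
infinite quadratic variation on $\R_+$. Part (ii) gives uniqueness under
either reading.
\end{remark}

Section~\ref{Sec:pre} contains the linear theory. Section~\ref{Sec:pert}
treats the equation for a fixed path of the noise. Theorem~\ref{Th} is proved
in Section~\ref{Sec:GWP}.

\section{Preliminary results and function spaces}\label{Sec:pre}

The measure on $\T^3$ has total mass one, and
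$\langle f,g\rangle=\operatorname{Re}\int f\overline g\,dx$, extended to
$H^{-1}\times H^1$. The letter $I$ denotes a compact time interval. Implicit
constants may depend on an upper bound for its length $|I|$. We abbreviate
$L^p(I;Y)$ to $L^p_IY$.

Fix a smooth even $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes
outside $(-2,2)$. For $N\in\{1,2,4,\dots\}$, let $P_{\le N}$ be the Fourier
multiplier with symbol $\chi_N(\zeta)=\prod_{j=1}^3\chi(\zeta_j/N)$. These
operators are uniformly bounded, and converge strongly to the identity, on
both $H^1$ and $C(\T^3)$.

\subsection{Function spaces}

We work in the separable Banach space
\[
\B(I)=C(I;H^1)\cap L^4(I;C(\T^3)),\qquad
\|u\|_{\B(I)}=\|u\|_{L^\infty_IH^1}+\|u\|_{L^4_IL^\infty}.
\]
For $u\in\B(I)$, the compactness of $u(I)$ in $H^1$ and dominated convergence
give
\begin{equation}\label{approx}
P_{\le N}u\to u\quad\text{in }\B(I).
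\end{equation}

For $1\le p<\infty$, let $V^p_\Delta(I)$ consist of those $v\in C(I;H^1)$ for
which
\[
\|v\|_{V^p_\Delta(I)}=\|v\|_{L^\infty_IH^1}
+\sup\Big(\sum_k\|S(-t_k)v(t_k)-S(-t_{k-1})v(t_{k-1})\|_{H^1}^p\Big)^{1/p}
\]
is finite, the supremum being over finite increasing sequences in $I$. These
norms decrease as $p$ increases.

The space $X^1(I)$ of \cite{HTT} consists of the restrictions to $I$ of those
$v\in C(\R;H^1)$ for which
$\sum_{\zeta\in\Z^3}(1+|\zeta|^2)\|e^{it|\zeta|^2}\widehat v(t,\zeta)\|^2_{U^2(\R)}$
is finite, with the quotient norm. Here $U^2$ is the atomic space of
\cite{KT,HHK}. We need $X^1$ only because it appears in Theorem~\ref{Th} and
in \cite{IP}, and we use only the following fact.

\begin{lemma}[{\cite[Propositions 2.3 and 2.8]{HTT}}]\label{Lem:X}
There are continuous embeddings
\[
V^1_\Delta(I)\hookrightarrow X^1(I)\hookrightarrow V^2_\Delta(I).
\]
\end{lemma}

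The cited statements are on $\R$. To obtain the first embedding on $I=[a,b]$,
extend $S(-t)v(t)$ by a constant for $t>b$, linearly to zero on $[a-1,a]$, and
by zero for $t<a-1$.

\subsection{Linear and Strichartz estimates}

The operator $S(t)P_{\le N}^2$ is convolution with
\[
K_N(t,x)=\sum_{\zeta\in\Z^3}\chi_N(\zeta)^2e^{i(\zeta\cdot x-t|\zeta|^2)} .
\]
This is a product of three quadratic Weyl sums. The function
$k_N(t)=\sup_x|K_N(t,x)|$ obeys the following classical bound.

\begin{lemma}[{\cite[Lemma 3.18]{Bo}; see also \cite[Section 4]{IP} and
\cite[Lemma 2.2]{KV}}]\label{Lem:Weyl}
Suppose that $\frac t{2\pi}=\frac\ell q+\theta$, where $\ell$ and $q$ are
coprime integers, $1\le q\le N$, and $|\theta|\le\frac1{qN}$. Then
\[
k_N(t)\les\frac{N^3}{q^{3/2}(1+N|\theta|^{1/2})^3}.
\]
\end{lemma}

\begin{proposition}\label{Prop:Str}
For $f\in H^1$, we have $\|S(t)f\|_{\B(I)}\les\|f\|_{H^1}$.
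\end{proposition}

\begin{proof}
Since $S(t)$ is $2\pi$-periodic and unitary on $H^1$, it suffices to prove
the bound in $L^4(I;C(\T^3))$ for $I=[0,2\pi]$. By Dirichlet's approximation
theorem, every $t\in I$ has a representation as in Lemma~\ref{Lem:Weyl}, with
$0\le\ell\le q$. Hence, for $s>\frac43$,
\begin{equation}\label{kN}
\int_Ik_N^s\,dt
\les\sum_{q=1}^N q\,\frac{N^{3s}}{q^{3s/2}}
\int_\R\frac{d\theta}{(1+N|\theta|^{1/2})^{3s}}
\les N^{3s-2}\sum_{q=1}^\infty q^{1-\frac{3s}2}\les N^{3s-2}.
\end{equation}
Let $\frac83<p<\infty$ and $G\in L^{p'}_IL^1$. We expand the square and apply
Young's inequality on $\R/2\pi\Z$:
\begin{align*}
\Big\|\int_IS(-t)P_{\le N}G(t)\,dt\Big\|_{L^2}^2
&\le\int_I\int_Ik_N(t-t')\|G(t')\|_{L^1}\|G(t)\|_{L^1}\,dt'dt\\
&\le\|k_N\|_{L^{p/2}(I)}\|G\|_{L^{p'}_IL^1}^2 .
\end{align*}
By \eqref{kN}, $\|k_N\|_{L^{p/2}(I)}\les N^{3-4/p}$. Duality therefore gives
\begin{equation}\label{dyadic}
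\|S(t)P_{\le N}f\|_{L^p_IL^\infty}\les N^{\frac32-\frac2p}\|f\|_{L^2}.
\end{equation}

It remains to sum over frequencies. Write $f=\sum_Nf_N$, where $f_1$ carries
the frequencies with $\max_j|\zeta_j|\le1$ and $f_N$, $N\ge2$, those with
$\frac N2<\max_j|\zeta_j|\le N$. Then $P_{\le N}f_N=f_N$. Put
$A_N(t)=\|S(t)f_N\|_{L^\infty}$ and $c_N=N\|f_N\|_{L^2}$. Taking $p=6$ and
$p=3$ in \eqref{dyadic}, we get
\[
\|A_N\|_{L^6(I)}\les N^{1/6}c_N,\qquad
\|A_N\|_{L^3(I)}\les N^{-1/6}c_N .
\]
By the H\"older and Cauchy--Schwarz inequalities,
\[
\Big\|\sum_NA_N\Big\|_{L^4(I)}^2
\le2\sum_{M\le N}\|A_MA_N\|_{L^2(I)}
\les\sum_{M\le N}\Big(\frac MN\Big)^{1/6}c_Mc_N
\les\sum_Nc_N^2\les\|f\|_{H^1}^2 .
\]
Thus $\sum_NS(t)f_N$ converges in $L^4(I;C(\T^3))$, with the required bound.
\end{proof}

\begin{proposition}\label{Prop:V3}
We have $V^3_\Delta(I)\hookrightarrow\B(I)$.
\end{proposition}

\begin{proof}
If $g:I\to H^1$ is a step function with $n$ steps, then
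Proposition~\ref{Prop:Str}, applied on each step, gives
\begin{equation}\label{step}
\|S(t)g(t)\|_{L^4_IL^\infty}\les n^{1/4}\|g\|_{L^\infty_IH^1}.
\end{equation}
Let $\|v\|_{V^3_\Delta(I)}\le1$ and $m(t)=S(-t)v(t)$. Given $j\ge0$, put
$t_0=\min I$, and let $t_{k+1}$ be the first time after $t_k$ at which
$\|m(t)-m(t_k)\|_{H^1}=2^{-j}$, as long as such a time exists. The bound on
the cubic variation shows that this happens at most $8^j$ times. Let $m_j$ be
the step function that takes the value $m(t_k)$ from $t_k$ until the next of
these times. Then $\|m-m_j\|_{L^\infty_IH^1}\le2^{-j}$.

The function $m_0$ has at most two steps and norm at most $1$. The difference
$m_{j+1}-m_j$ has $O(8^j)$ steps and norm at most $2^{1-j}$. By \eqref{step},
the series
\[
v(t)=S(t)m_0(t)+\sum_{j\ge0}S(t)(m_{j+1}-m_j)(t)
\]
converges in $L^4(I;C(\T^3))$, with norm
$\les1+\sum_j2^{3j/4}2^{-j}\les1$.
\end{proof}

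Together with Lemma~\ref{Lem:X}, this gives the chain
\begin{equation}\label{chain}
V^1_\Delta(I)\hookrightarrow X^1(I)\hookrightarrow V^3_\Delta(I)
\hookrightarrow\B(I).
\end{equation}
Let $I=[a,b]$ and $v=S(t-a)f+\I_aG$. Since $S(-t)v(t)$ has total variation at
most $\|G\|_{L^1_IH^1}$, it follows that
\begin{equation}\label{linear}
\|v\|_{\B(I)}\les\|v\|_{X^1(I)}\les\|f\|_{H^1}+\|G\|_{L^1_IH^1}.
\end{equation}

\subsection{Regularity of the stochastic convolution}

The noise $\xi$ is the time derivative of
$W=\sum_{n\in\Z^3}\beta_n(t)e^{in\cdot x}$, where the $\beta_n$ are
independent complex Brownian motions. Let $(\F_t)$ be their completed
filtration. Separating real and imaginary parts, we write
$-i\phi W=\sum_jg_jb_j$. Here the $b_j$ are independent standard real Brownian
motions, and
\[
\sigma^2:=\sum_j\|g_j\|_{H^1}^2\sim\|\phi\|_{\HS(L^2;H^1)}^2<\infty .
\]
Then
\[
\Psi(t)=S(t)m(t),\qquad m(t)=\sum_j\int_0^tS(-t')g_j\,db_j(t').
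\]

\begin{lemma}\label{Lem:Psi}
Almost surely, $\Psi\in\B([0,T])$ for every $T>0$.
\end{lemma}

\begin{proof}
The increment $m(t)-m(t')$ is a centered Gaussian vector in $H^1$ with second
moment $\sigma^2|t-t'|$. Hence
$\EE\|m(t)-m(t')\|_{H^1}^8\les\sigma^8|t-t'|^4$. By Kolmogorov's criterion,
the continuous version of $m$ is locally H\"older continuous of every order
less than $\frac38$, and in particular of order $\frac13$. It therefore has
finite cubic variation on $[0,T]$, and Proposition~\ref{Prop:V3} applies.
\end{proof}

\begin{remark}
The argument of \cite{LOT} uses instead a bound for $\Psi$ in $L^q_tW^{1,r}_x$
with $r=82$, in terms of $\|\phi\|_{\HS(L^2;H^1)}$ (Lemma 2.12(ii) there). Such
a bound holds when $\phi$ is a Fourier multiplier, but not for general $\phi$
if $r>6$. Indeed, take $\phi f=\widehat f(0)g$, where
$g=\sum_{|\zeta|^2=\lambda}e^{i\zeta\cdot x}$ has $n$ terms. Then $\Psi(t)$
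has the law of $\beta_0(t)g$. Since $|g|\ge\frac n2$ for
$|x|\le\lambda^{-1/2}$, we have
$\|g\|_{W^{1,r}}/\|g\|_{H^1}\gtrsim n^{1/2}\lambda^{-3/(2r)}$. This is
unbounded, because $n\gtrsim\lambda^{1/2}$ for infinitely many $\lambda$ by
the pigeonhole principle. Lemma~\ref{Lem:Psi} holds for every
$\phi\in\HS(L^2;H^1)$.
\end{remark}

\section{Energy-critical NLS with a perturbation}\label{Sec:pert}

This section is deterministic. Given $I=[a,b]$ and $z\in\B(I)$, we study the
equation
\begin{equation}\label{PNLS}
u=z+\I_a\NN(u),\qquad u\in\B(I).
\end{equation}
Equation \eqref{mild} is the case $a=0$, $z=S(t)u_0+\Psi$.

\subsection{Nonlinear estimate and perturbation lemma}

We have the pointwise bounds
\begin{align*}
|\NN(u)-\NN(v)|&\les(|u|+|v|)^4|u-v|,\\
|\nabla(\NN(u)-\NN(v))|&\les(|u|+|v|)^4|\nabla(u-v)|
+(|u|+|v|)^3|u-v|\,|\nabla v|.
\end{align*}
In each product, put one factor in $L^\infty_IL^2$ (the gradient, if there is
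one) and the other four in $L^4_IL^\infty$. This gives
\begin{equation}\label{nonlin}
\|\NN(u)-\NN(v)\|_{L^1_IH^1}
\les\big(\|u\|_{L^4_IL^\infty}+\|v\|_{L^4_IL^\infty}\big)^3
\big(\|u\|_{\B(I)}+\|v\|_{\B(I)}\big)\|u-v\|_{\B(I)} .
\end{equation}
In particular, $\NN$ maps $\B(I)$ continuously into $L^1_IH^1$.

\begin{lemma}\label{Lem:Per}
Equation \eqref{PNLS} has at most one solution. Moreover, for each $K\ge1$
there are $\eps(K),L(K)>0$ with the following property. If $|I|\le K$ and
$z,w\in\B(I)$ satisfy
\[
\|w\|_{\B(I)}\le K,\qquad
\delta:=\|z+\I_a\NN(w)-w\|_{\B(I)}\le\eps(K),
\]
then \eqref{PNLS} has a solution $u$, and $\|u-w\|_{\B(I)}\le L(K)\delta$.
\end{lemma}

\begin{proof}
Put $\Gamma u=z+\I_a\NN(u)$. Given a partition of $I$ into consecutive
intervals $I_1,\dots,I_J$, define
\[
\|h\|_*=\max_{1\le j\le J}2^{-j}\|h\|_{\B(I_j)},
\qquad\text{so that}\qquad
\|h\|_*\le\|h\|_{\B(I)}\le2^{J+1}\|h\|_* .
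\]
Let $0<\eta\le1$ and $|I|\le K$. Suppose that, on every $I_j$, both $u$ and
$v$ have $\B$-norm at most $2K$ and $L^4L^\infty$-norm at most $2\eta$. By
\eqref{linear} and \eqref{nonlin},
\[
\|\Gamma u-\Gamma v\|_{\B(I_k)}
\le C_K\eta^3\sum_{j\le k}\|u-v\|_{\B(I_j)}
\le C_K\eta^3\,2^{k+1}\|u-v\|_* ,
\]
where $C_K$ depends only on $K$. Fix $\eta=\eta(K)$ with
$C_K\eta^3\le\frac14$. Then
\begin{equation}\label{contr}
\|\Gamma u-\Gamma v\|_*\le\tfrac12\|u-v\|_* .
\end{equation}
Any two solutions satisfy the assumptions for \eqref{contr} if $K$ is large
and the partition is fine enough. This proves uniqueness.

For existence, take $J=\lceil(K/\eta)^4\rceil$ and choose the partition so
that $\|w\|_{L^4_{I_j}L^\infty}\le\eta$ for all $j$. Put
$\eps(K)=2^{-J-2}\eta$. Every $u$ in the closed ball $\|u-w\|_*\le2\delta$
satisfies $\|u-w\|_{\B(I)}\le2^{J+2}\delta\le\eta$. Thus \eqref{contr} holds on
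this ball, and there
\[
\|\Gamma u-w\|_*\le\|\Gamma u-\Gamma w\|_*+\|\Gamma w-w\|_*\le2\delta .
\]
So $\Gamma$ is a contraction of the ball into itself. Its fixed point is the
required solution, with $L(K)=2^{J+2}$.
\end{proof}

\subsection{Local well-posedness of the perturbed NLS}

We now quote the theorem of Ionescu and Pausader, in the uniform form in which
they prove it.

\begin{lemma}[{\cite[Theorems 1.1 and 6.1, Proposition 3.3(ii)]{IP}}]
\label{Lem:IP}
For each $R>0$ there is $C(R)<\infty$ with the following property. If
$I=[a,b]$, $|I|\le1$, and $\|f\|_{H^1}\le R$, then the equation
$w=S(t-a)f+\I_a\NN(w)$ has a solution $w\in X^1(I)$ with
$\|w\|_{X^1(I)}\le C(R)$.
\end{lemma}

By \eqref{chain}, this solution satisfies $\|w\|_{\B(I)}\le K(R)$ for some
$K(R)\ge1$.

\begin{proposition}\label{Prop:loc}
Suppose that $z\in\B([0,T])$ for every $T>0$. Then there is
$T^*\in(0,\infty]$ such that $u=z+\I_0\NN(u)$ has a solution in $\B([0,T])$ if
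and only if $T<T^*$. If $T^*<\infty$, then $\|u(t)\|_{H^1}\to\infty$ as
$t\uparrow T^*$.
\end{proposition}

\begin{proof}
Fix $t_*\ge0$ and $R>0$, and put $K=K(R+1)$. The function
\[
\psi(t)=z(t)-S(t-t_*)z(t_*)
\]
lies in $\B$ on compact intervals and vanishes at $t_*$. Hence there is
$\tau\in(0,\frac12]$ such that
\begin{equation}\label{small}
\|\psi\|_{\B([t_*-\tau,t_*+\tau]\cap\R_+)}\le\min(1,\eps(K)).
\end{equation}
We claim that if $\max(0,t_*-\tau)\le a\le t_*$, then every solution on
$[0,a]$ with $\|u(a)\|_{H^1}\le R$ extends to $[0,t_*+\tau]$. (A solution on
$[0,0]$ is just the value $z(0)$.)

To extend $u$, we must solve on $I=[a,t_*+\tau]$ the equation
\[
u=S(t-a)\big(u(a)-z(a)\big)+z+\I_a\NN(u).
\]
Since $z-\psi$ is a free solution, this is the same as
\begin{equation}\label{restart}
u=S(t-a)f+\psi+\I_a\NN(u),\qquad f=u(a)-\psi(a).
\end{equation}
We have $\|f\|_{H^1}\le R+1$. Let $w$ be the solution with data $f$ given by
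Lemma~\ref{Lem:IP}. Then $\|w\|_{\B(I)}\le K$, and $w$ satisfies
\eqref{restart} up to the error $\psi$. By \eqref{small},
Lemma~\ref{Lem:Per} produces a solution of \eqref{restart}. This proves the
claim.

Let $T^*$ be the supremum of the times of existence. By uniqueness, solutions
on different intervals agree. The claim with $a=t_*$ shows that every solution
on a compact interval can be continued. So $T^*>0$, and a solution on $[0,T]$
exists exactly when $T<T^*$. If $T^*<\infty$, the claim with $t_*=T^*$ shows
that, for each $R$, we have $\|u(a)\|_{H^1}>R$ whenever $a<T^*$ is close
enough to $T^*$.
\end{proof}

\section{Proof of global well-posedness}\label{Sec:GWP}

Fix $u_0\in H^1$ and put $z=S(t)u_0+\Psi$. We discard the null set in
Lemma~\ref{Lem:Psi} and apply Proposition~\ref{Prop:loc} to each path. This
gives a solution $u$ of \eqref{mild} on $[0,T^*)$. Set $u(t)=0$ for
$t\ge T^*$. For $R>E(u_0)$, define
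\[
\tau_R=\inf\{t<T^*:E(u(t))\ge R\},\qquad\inf\varnothing=\infty .
\]
Since $\|f\|_{L^2}\le\|f\|_{L^6}$, we have $\|f\|_{H^1}^2\les1+E(f)$. The
blowup criterion therefore shows that
\begin{equation}\label{before}
\tau_R<T^*\quad\text{whenever }T^*<\infty .
\end{equation}

\begin{lemma}\label{Lem:meas}
The process $u$ is adapted, and $\tau_R$ is a stopping time.
\end{lemma}

\begin{proof}
Fix $t>0$. Each $P_{\le N}z$ is a continuous adapted process with values in a
finite-dimensional space. By \eqref{approx}, $z|_{[0,t]}$ is an
$\F_t$-measurable random element of $\B([0,t])$. Apply Lemma~\ref{Lem:Per}
with $w$ an exact solution. It shows that the set of those elements of
$\B([0,t])$ for which \eqref{PNLS} is solvable is open, and that the solution
map is continuous on this set. Hence $\{T^*>t\}\in\F_t$, and $u|_{[0,t]}$ is
$\F_t$-measurable on this event. Finally, by \eqref{before},
\[
\{\tau_R>t\}=\Big\{T^*>t,\ \max_{[0,t]}E(u)<R\Big\}\in\F_t .\qedhere
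\]
\end{proof}

\begin{proposition}\label{Prop:E}
There is an absolute constant $C$ such that, for all $t\ge0$ and $R>E(u_0)$,
\[
1+\EE\big[E(u(t\wedge\tau_R))\big]\le(1+E(u_0))\,e^{C\sigma^2t}.
\]
\end{proposition}

\begin{proof}
The derivative of $E$ with respect to $\langle\cdot,\cdot\rangle$ is
$E'(f)=-\Delta f+\NN(f)$. By Sobolev's inequality, $E':H^1\to H^{-1}$ is
continuous and bounded on bounded sets, and
\[
E''(f)(g,g)\le\|\nabla g\|_{L^2}^2+5\|f\|_{L^6}^4\|g\|_{L^6}^2
\les(1+E(f))\|g\|_{H^1}^2 .
\]
Put $\tau=t\wedge\tau_R$. By \eqref{before}, $u\in\B([0,\tau])$. On $[0,\tau]$,
the norm $\|u\|_{H^1}$ is bounded by a constant depending only on $R$.

By \eqref{mild}, the finite-dimensional process $u_N=P_{\le N}u$ satisfies, up
to time $\tau$,
\[
du_N=\big(-iE'(u_N)+ir_N\big)dt+\sum_jP_{\le N}g_j\,db_j,
\qquad r_N=\NN(u_N)-P_{\le N}\NN(u).
\]
Since $\langle E'(u_N),iE'(u_N)\rangle=0$, It\^o's formula gives
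\begin{equation}\label{Ito}
\begin{split}
E(u_N(\tau))\le E(u_N(0))&+\int_0^\tau\langle E'(u_N),ir_N\rangle\,dt'
+C\sigma^2\int_0^\tau(1+E(u_N))\,dt'\\
&+\sum_j\int_0^\tau\langle P_{\le N}E'(u_N),g_j\rangle\,db_j .
\end{split}
\end{equation}

Now let $N\to\infty$. For each path, $u_N\to u$ in $\B([0,\tau])$ by
\eqref{approx}, and so $r_N\to0$ in $L^1([0,\tau];H^1)$ by \eqref{nonlin}.
Since $E'(u_N)$ is bounded in $H^{-1}$, the first integral in \eqref{Ito}
tends to zero. Also, $P_{\le N}E'(u_N)\to E'(u)$ in $H^{-1}$ at each time, with
a deterministic bound. By It\^o's isometry and bounded convergence, the last
term in \eqref{Ito} converges in $L^2(\Omega)$ to a random variable $M$ of
mean zero. Passing to an almost surely convergent subsequence, we obtain
\[
E(u(\tau))\le E(u_0)+C\sigma^2\int_0^t\big(1+E(u(t'\wedge\tau_R))\big)dt'+M .
\]
The energies here are at most $R$. Taking expectations and applying Gronwall's
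inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th}]
Let $T>0$. On the event $\{\tau_R\le T\}$ we have $E(u(T\wedge\tau_R))=R$. By
\eqref{before} and Proposition~\ref{Prop:E},
\[
\PP(T^*\le T)\le\PP(\tau_R\le T)\le R^{-1}(1+E(u_0))\,e^{C\sigma^2T}.
\]
Letting $R\to\infty$ and then $T\to\infty$ shows that $T^*=\infty$ almost
surely. The process $u$ is adapted by Lemma~\ref{Lem:meas}. Fix a path with
$T^*=\infty$, and let $I=[0,T]$.

(i) By \eqref{nonlin}, $\NN(u)\in L^1_IH^1$. Hence
$u-\Psi=S(t)u_0+\I_0\NN(u)$ belongs to $X^1(I)$ by \eqref{linear}.

(ii) Uniqueness in $\B(I)$ is part of Lemma~\ref{Lem:Per}. The inclusion
$\Psi+X^1(I)\subset\B(I)$ follows from Lemma~\ref{Lem:Psi} and \eqref{chain}.

(iii) The function $u$ satisfies the equation with data $\widetilde u_0$ up to
the error $S(t)(\widetilde u_0-u_0)$. If $\|\widetilde u_0-u_0\|_{H^1}$ is
small, then Proposition~\ref{Prop:Str} and Lemma~\ref{Lem:Per}, with $w=u$,
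give a solution $\widetilde u$ with
$\|\widetilde u-u\|_{\B(I)}\le C\|\widetilde u_0-u_0\|_{H^1}$. The bound in
$X^1(I)$ follows by applying \eqref{linear} and \eqref{nonlin} to
\[
\widetilde u-u=S(t)(\widetilde u_0-u_0)
+\I_0\big(\NN(\widetilde u)-\NN(u)\big).\qedhere
\]
\end{proof}

\end{document}
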